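# An elementary proof of the Gornet–Richardson formula for the eta invariant of Heisenberg three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gornet and Richardson computed the eta invariant of the spin Dirac operator on Heisenberg three-manifolds using Kirillov theory, a variation formula and heat kernel asymptotics. We prove their formula directly from the definition. Fourier series and Hermite functions give the eigenvalues. Taylor's formula and one Euler–Maclaurin summation then reduce the computation to the Riemann zeta function.

## 1. The theorem

Let $G=\mathbb R^3$ with the product $(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy')$. The vector fields $X=\partial_x$, $Y=\partial_y+x\partial_z$, $Z=\partial_z$ are left-invariant, and $[X,Y]=Z$.

Fix $A,r,w_2>0$, a positive integer $m$ (written $m_v$ in [GR]), and a real number $m_w$. Give $G$ the metric with orthonormal frame $e_1=X/\sqrt A$, $e_2=Y/\sqrt A$, $e_3=Z$. Put $v=rm/w_2$ and $w_1=rm_w/w_2$. Let $\Gamma$ be the lattice generated by
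$$\gamma_1=(v,0,0),\qquad \gamma_2=(w_1,w_2,0),\qquad \gamma_3=(0,0,r).$$

A spin structure on $\Gamma\backslash G$ is given by a homomorphism $\varepsilon:\Gamma\to\{\pm1\}$. Its spinors are the maps $\psi:G\to\mathbb C^2$ with $\psi(\gamma g)=\varepsilon(\gamma)\psi(g)$. Write $\varepsilon_j=\varepsilon(\gamma_j)$ and $\delta_j=(1-\varepsilon_j)/4$. Since $\gamma_1\gamma_2=\gamma_3^m\gamma_2\gamma_1$, we have $\varepsilon_3^m=1$, that is, $m\delta_3\in\mathbb Z$.

As in [AB, GR], Clifford multiplication by $e_1,e_2,e_3$ is given by
$$c_1=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad c_2=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix},\qquad c_3=\begin{pmatrix}i&0\\ 0&-i\end{pmatrix}.$$
With $\omega_{jkl}=\langle\nabla_{e_j}e_k,e_l\rangle$, the Dirac operator and its eta function are
$$D=\sum_j c_je_j+\frac14\sum_{j,k,l}\omega_{jkl}\,c_jc_kc_l,\qquad \eta(s)=\sum_{\nu\in\operatorname{spec}D,\ \nu\ne0}\operatorname{sgn}(\nu)\,|\nu|^{-s}.$$
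Eigenvalues are counted with multiplicity, and $\sigma=\operatorname{Re}s$ throughout.

Let $S=(\mathbb Z+\delta_3)\setminus\{0\}$. If $\varepsilon_3=1$, let
$$\Lambda=\{\alpha\in\mathbb R^2:\ \alpha_1v\in\mathbb Z+\delta_1,\ \ \alpha_1w_1+\alpha_2w_2\in\mathbb Z+\delta_2\}.$$
If $\varepsilon_3=-1$, let $\Lambda=\emptyset$. Finally, put
$$\rho=\frac1{8\pi\sqrt A},\qquad \rho_p=\frac r{2\pi A}\Big(\sqrt{p^2+\tfrac1{16}}-p\Big)\quad(p=1,2,\dots).$$

**Theorem** (Gornet–Richardson). *The function $\eta(s)$ continues meromorphically to $\sigma>-1$ and is regular at $0$, with*
$$\eta(0)=\frac{r^2m}{96\pi^2A^2}+\frac m{24}(3\varepsilon_3+1)-N.$$
*Here $N$ is the nonnegative integer*
$$N=2\,\#\{\alpha\in\Lambda:|\alpha|<\rho\}+\#\{\alpha\in\Lambda:|\alpha|=\rho\}+2m\sum_{p\ge1}\ \sum_{\mu\in S,\ |\mu|<\rho_p}|\mu|+N_0,\tag{1}$$
*where $N_0=2m\rho_p$ if $\rho_p\in S$ for some $p$, which is then unique, and $N_0=0$ otherwise.*

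This is the main theorem of [GR, §5.2], as revised in April 2024. Our statement differs in three small ways.

- We do not require $m_w$ to be an integer.
- The point $\alpha=0$ lies in $\Lambda$ exactly when $\varepsilon$ is trivial. Its contribution $2$ is listed separately in [GR].
- We make explicit that the counts of $\alpha$ occur only when $\varepsilon_3=1$. This condition is part of the description of the spectrum in [GR], but is not repeated in the displayed formula for $N$.

## 2. Previous work and what is new

Ammann and Bär [AB] computed the Dirac spectrum for rectangular lattices. Nicolaescu [N, Theorem 2.4] computed the eta invariant of circle bundles over surfaces, for short fibres and spin structures pulled back from the base. He used the adiabatic limit theorems of Bismut–Cheeger and Dai, together with a transgression formula. Savale [Sa] computed eta invariants of more general circle bundles. Stone and coauthors [St] studied Heisenberg manifolds in connection with the chiral anomaly, and [GR] credits Stone with correcting an error in the eigenvalues. (I have not had access to the full text of [St].)

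The only complete proof of the full theorem that I know is the one in [GR]. It has four stages.

1. The multiplicity theorems of Moore, L. Richardson and Pesce are extended to spinors. Kirillov theory and Hermite functions then give the spectrum.
2. The eta invariant of $D+\frac1{4A}$ is evaluated by the Riemann zeta function (compare [N, Appendix C]).
3. The derivative in $c$ of the eta invariant of $D+c$ is identified with a heat coefficient of $(D+c)^2$. This coefficient is computed from the transport equations and the Lichnerowicz formula.
4. The derivative is integrated in $c$, with corrections where eigenvalues cross zero.

**The new part of this paper is a direct evaluation of $\eta(0)$ that removes stages 3 and 4** (§§4–5). The eigenvalues of $D+\frac1{4A}$ consist of symmetric pairs and one unpaired family. In each nonzero Fourier mode along the centre, the squares of the paired eigenvalues form an arithmetic progression. A one-variable Euler–Maclaurin summation therefore expresses their Dirichlet series through that of the unpaired family, which is a multiple of a Riemann zeta function. The integer $N$ appears as the value at $0$ of a convergent series of Taylor remainders, so small and zero eigenvalues need no separate argument. The continuation of $\eta$ and its regularity at $0$ are proved along the way.

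Two ideas are borrowed. Expanding an eta function in a constant shift of the eigenvalues is Hitchin's method for Berger spheres [H]; see [BL, Appendix D] for a version using Euler–Maclaurin summation in two variables. The Fourier argument in §3, which replaces the representation theory in stage 1, is that of [AB, §3], adapted to oblique lattices.

Beyond calculus and basic complex analysis, we use only Fourier series, the Hermite basis of $L^2(\mathbb R)$, and two facts about the Riemann zeta function: $\zeta(s)-\frac1{s-1}$ is entire, and $\zeta(-1)=-\frac1{12}$.

## 3. The spectrum

Put $a=\frac1{4A}$, and define two multisets.

- $T$ consists of the number $2\pi|\mu|/r$, taken $m|\mu|$ times, for each $\mu\in S$.
- $P$ consists of $\sqrt{t^2+8atp}$ for each $t\in T$ and each integer $p\ge1$, together with $2\pi|\alpha|/\sqrt A$ for each $\alpha\in\Lambda$.

**Lemma 1.** *The eigenvalues of $D$ are $-a-t$ for $t\in T$, and $-a\pm\lambda$ for $\lambda\in P$.*

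*Proof.* The Koszul formula gives $\omega_{123}=\omega_{231}=-\omega_{312}=\frac1{2A}$. The only other nonzero coefficients are those obtained from $\omega_{jkl}=-\omega_{jlk}$. Since $c_1c_2c_3=-1$,
$$D+a=A^{-1/2}(c_1X+c_2Y)+c_3Z.$$

Use the coordinates $(x,y,u)$ with $u=z-xy$. Then $X=\partial_x-y\partial_u$, $Y=\partial_y$ and $Z=\partial_u$. The generators $\gamma_1$ and $\gamma_3$ act by $x\mapsto x+v$ and $u\mapsto u+r$. Hence every square-integrable spinor has a Fourier expansion
$$\psi=\sum_{\kappa\in\mathbb Z+\delta_1}\ \sum_{\mu\in\mathbb Z+\delta_3}f_{\kappa,\mu}(y)\,e^{2\pi i(\kappa x/v+\mu u/r)}.$$
The generator $\gamma_2$ acts by $(x,y,u)\mapsto(x+w_1,\ y+w_2,\ u-w_2(x+w_1))$. Since $w_2/r=m/v$, equivariance under $\gamma_2$ means
$$f_{\kappa+m\mu,\,\mu}(y+w_2)=\varepsilon_2\,e^{-2\pi i\kappa w_1/v}f_{\kappa,\mu}(y).\tag{2}$$
Up to a constant factor, $\|\psi\|^2=\sum_{\kappa,\mu}\int_0^{w_2}|f_{\kappa,\mu}|^2\,dy$.

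*The mode $\mu=0$.* This occurs only if $\varepsilon_3=1$. By (2) and Fourier expansion in $y$, it is the orthogonal sum of the spaces $e^{2\pi i(\alpha_1x+\alpha_2y)}\mathbb C^2$ with $\alpha\in\Lambda$. On such a space $D+a$ is the matrix $2\pi iA^{-1/2}(\alpha_1c_1+\alpha_2c_2)$, whose eigenvalues are $\pm2\pi|\alpha|/\sqrt A$.

*The modes $\mu\ne0$.* Choose one $\kappa$ in each of the $m|\mu|$ classes modulo $m\mu$. By (2), the corresponding functions $f_{\kappa,\mu}$ can be prescribed freely and determine all the others. The integrals over $[0,w_2]$ within a class add up to one integral over $\mathbb R$. So this mode is the orthogonal sum of $m|\mu|$ copies of $L^2(\mathbb R,\mathbb C^2)$. On each copy, after a translation of $y$,
$$D+a=\begin{pmatrix}-t&A^{-1/2}(ty-\partial_y)\\ A^{-1/2}(ty+\partial_y)&t\end{pmatrix},\qquad t=\frac{2\pi\mu}r.$$
Conjugation by $c_2$ replaces $t$ by $-t$, so we may take $t=2\pi|\mu|/r$.

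The rescaled Hermite functions $h_0,h_1,\dots$ form an orthonormal basis of $L^2(\mathbb R)$, with $(ty+\partial_y)h_0=0$ and
$$(ty+\partial_y)h_p=\sqrt{2tp}\;h_{p-1},\qquad (ty-\partial_y)h_{p-1}=\sqrt{2tp}\;h_p\qquad(p\ge1).$$
Thus $(h_0,0)$ is an eigenvector of $D+a$ with eigenvalue $-t$. For $p\ge1$, the vectors $(h_p,0)$ and $(0,h_{p-1})$ span an invariant plane, on which $D+a$ has the matrix
$$\begin{pmatrix}-t&\sqrt{8atp}\\ \sqrt{8atp}&t\end{pmatrix}.$$
Its eigenvalues are $\pm\sqrt{t^2+8atp}$. Hermite functions are Schwartz functions, so we have obtained a complete orthogonal system of smooth eigenspinors. ∎

## 4. Two Dirichlet series

Define
$$L(s)=\sum_{t\in T}t^{-s},\qquad W(s)=\sum_{\lambda\in P,\ \lambda>0}\lambda^{-s}.$$
The first series converges for $\sigma>2$, and
$$L(s)=m\Big(\frac r{2\pi}\Big)^s\sum_{\mu\in S}|\mu|^{1-s}=2m\Big(\frac r{2\pi}\Big)^s\zeta(s-1)\cdot\begin{cases}1,&\varepsilon_3=1,\\ 2^{s-1}-1,&\varepsilon_3=-1.\end{cases}$$
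Its only pole is therefore a simple pole at $s=2$. In both cases,
$$R:=\operatorname*{Res}_{s=2}L(s)=\frac{mr^2}{2\pi^2},\qquad L(0)=-\frac m{24}(3\varepsilon_3+1).\tag{3}$$

**Lemma 2.** *The series $W(s)$ converges for $\sigma>3$. There are a constant $C$ and a function $H$, holomorphic for $\sigma>0$, such that*
$$W(s)=\frac{L(s-1)}{4a(s-2)}-\frac{L(s)}2+\frac{as}3L(s+1)+\frac C{s-2}+H(s).\tag{4}$$
*In particular, $W$ has simple poles at $1$ and $3$, with*
$$\operatorname*{Res}_{s=1}W(s)=\frac{aR}3,\qquad \operatorname*{Res}_{s=3}W(s)=\frac R{4a}.\tag{5}$$

*Proof.* Fix $t\in T$, let $\sigma>2$, and put
$$f(x)=(t^2+8atx)^{-s/2}=t^{-s}(1+8ax/t)^{-s/2}.$$
The Euler–Maclaurin formula, which is three integrations by parts, states that
$$\sum_{p\ge1}f(p)=\int_0^\infty f(x)\,dx-\frac{f(0)}2-\frac{f'(0)}{12}+\frac16\int_0^\infty B_3(x-\lfloor x\rfloor)f'''(x)\,dx,$$
where $B_3(x)=x(x-\frac12)(x-1)$. Writing $H_t(s)$ for the last term, we get
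$$\sum_{p\ge1}(t^2+8atp)^{-s/2}=\frac{t^{1-s}}{4a(s-2)}-\frac{t^{-s}}2+\frac{as}3\,t^{-s-1}+H_t(s).\tag{6}$$
The integral defining $H_t$ is holomorphic for $\sigma>0$, and there
$$|H_t(s)|\le\int_0^\infty|f'''(x)|\,dx=\frac{16a^2\,|s(s+2)(s+4)|}{\sigma+4}\;t^{-\sigma-2}.$$
Hence $\sum_{t\in T}H_t(s)$ converges locally uniformly for $\sigma>0$. For $\sigma>3$ every term on the right of (6) is summable over $T$, and the sum gives the first three terms of (4).

The rest of $W(s)$ is $(\sqrt A/2\pi)^s\sum_{0\ne\alpha\in\Lambda}|\alpha|^{-s}$, which converges for $\sigma>2$. If $\Lambda$ is nonempty, it is a translate of a lattice. Tile the plane by translates of one parallelogram, of area $V$, centred at the points of $\Lambda$. Let $F(\xi)=|\xi|^{-s}$ for $|\xi|>1$, and $F(\xi)=0$ otherwise.

The mean of $F$ over the tile centred at $\alpha$ is entire in $s$. For large $|\alpha|$ it equals $|\alpha|^{-s}+O(|\alpha|^{-\sigma-2})$, locally uniformly in $s$, because the linear Taylor term has mean zero. These errors are summable for $\sigma>0$. So $\sum_{\alpha\ne0}|\alpha|^{-s}$ differs from
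$$\frac1V\int_{\mathbb R^2}F=\frac{2\pi}{V(s-2)}$$
by a function holomorphic for $\sigma>0$. This proves (4).

In (4), only the third term has a pole at $s=1$, and only the first has a pole at $s=3$. This gives (5). ∎

## 5. Proof of the theorem

By Lemmas 1 and 2, the series $\eta(s)$ converges absolutely for $\sigma>3$. We expand the contribution of each $t\in T$ and each $\lambda\in P$ in powers of $a$. That is, we define entire functions $E_t$ and $E'_\lambda$ by
$$-(t+a)^{-s}=-t^{-s}+as\,t^{-s-1}-\frac{a^2}2s(s+1)\,t^{-s-2}+E_t(s),$$
$$\operatorname{sgn}(\lambda-a)|\lambda-a|^{-s}-(\lambda+a)^{-s}=2as\,\lambda^{-s-1}+\frac{a^3}3s(s+1)(s+2)\,\lambda^{-s-3}+E'_\lambda(s).$$
If $\lambda=a$, the first term on the left is omitted. If $\lambda=0$, the two explicit terms on the right are omitted.

All but finitely many $t$ and $\lambda$ exceed $2a$. For these, Taylor's formula for $(1+x)^{-s}$ on $|x|\le\frac12$ gives
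$$E_t(s)=O(t^{-\sigma-3}),\qquad E'_\lambda(s)=O(\lambda^{-\sigma-5}),$$
locally uniformly in $s$. Therefore $E=\sum_{t\in T}E_t+\sum_{\lambda\in P}E'_\lambda$ converges locally uniformly for $\sigma>-1$ and is holomorphic there.

Setting $s=0$ in the definitions gives $E_t(0)=0$ and $E'_\lambda(0)=\operatorname{sgn}(\lambda-a)-1$. Hence
$$-E(0)=2\,\#\{\lambda\in P:\lambda<a\}+\#\{\lambda\in P:\lambda=a\}.\tag{7}$$

Summing the two expansions, we obtain
$$\begin{aligned}\eta(s)={}&-L(s)+as\,L(s+1)-\frac{a^2}2s(s+1)\,L(s+2)\\ &+2as\,W(s+1)+\frac{a^3}3s(s+1)(s+2)\,W(s+3)+E(s).\end{aligned}\tag{8}$$
This continues $\eta$ meromorphically to $\sigma>-1$. At $s=0$, the factor $s$ cancels each of the three simple poles, and the term $as\,L(s+1)$ vanishes. By (3) and (5),
$$\eta(0)=-L(0)+\Big(-\frac12+\frac23+\frac16\Big)a^2R+E(0)=\frac m{24}(3\varepsilon_3+1)+\frac{r^2m}{96\pi^2A^2}+E(0).$$

It remains to identify the count (7) with the number $N$ in (1).

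For $\lambda=2\pi|\alpha|/\sqrt A$, the conditions $\lambda<a$ and $\lambda=a$ mean $|\alpha|<\rho$ and $|\alpha|=\rho$. This gives the first two terms of (1).

For $\lambda=\sqrt{t^2+8atp}$ with $t=2\pi|\mu|/r$, put $b=r/(8\pi A)$. Then
$$\lambda<a\iff\mu^2+8p|\mu|\,b<b^2\iff|\mu|<b\big(\sqrt{16p^2+1}-4p\big)=\rho_p,$$
and likewise with equalities. Each pair $(\mu,p)$ has multiplicity $m|\mu|$, so the strict inequalities give the third term of (1). This sum is finite because $\rho_p\to0$.

Finally, suppose that equality holds for some $(\mu,p)$. Then $b=|\mu|\big(4p+\sqrt{16p^2+1}\big)$ is irrational, because $16p^2+1$ is not a square. The equation $b^2=\mu^2+8p|\mu|\,b$ therefore determines the rational numbers $\mu^2$ and $p|\mu|$, and hence $p$. So $p$ is unique, and the two values $\mu=\pm\rho_p$ contribute $2m\rho_p=N_0$. Thus $E(0)=-N$. ∎

**Remark.** As an independent check, take $\varepsilon_3=1$, base area $Arm=\pi$ and fibre length $r=2\pi\ell$. For small $\ell$ the theorem gives $\eta(0)=m/6+m^3\ell^4/6-N$, where $N=2$ for the trivial spin structure and $N=0$ otherwise. This agrees with the genus-one case of [N, Theorem 2.4].
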